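# Dynamic Set Cover: A Simpler Algorithm and Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Addanki, Grandoni, Panigrahi and Saha proved that a $(1+\varepsilon)f$-approximate set cover can be maintained under element insertions and deletions in $O(f^2\log n/\varepsilon^5)$ expected amortized time. Here $n$ is the number of elements, each of which lies in at most $f$ sets. We give a short, self-contained proof of this theorem, with the better bound $O(f\log n/\varepsilon)$. The algorithm draws uncovered elements uniformly at random and starts a new level whenever the number of uncovered elements halves. The analysis is one union bound followed by a direct charging argument. A separate short argument recovers their decremental theorem, with update time $O(f^2/\varepsilon^2)$ in place of $O(f^2/\varepsilon^5)$.

## 1 Introduction

A dynamic algorithm maintains a good solution to an instance that keeps changing, at a cost per change far below that of starting over. Even when the static algorithm takes a few lines, its dynamic counterpart often needs a long analysis. Set cover has been a case in point.

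An instance of set cover consists of a universe $X$ of $n$ elements and a family $\mathcal S$ of subsets of $X$, with every element in at least one and at most $f$ sets. In the dynamic problem, each update inserts an element into the set of *active* elements or deletes one from it. The task is to maintain a small subfamily $\mathcal F\subseteq\mathcal S$ that covers the active elements. Statically, an $f$-approximation is folklore: while some element is uncovered, call it a *pivot* and take all sets that contain it.

The first dynamic algorithms with ratio depending only on $f$ achieved $O(f^2)$ [BHI15] and $O(f^3)$ [GKKP17, BCH17]. The main theorem of Abboud et al. [AAGPS19] brought the ratio down to $(1+\varepsilon)f$, with expected amortized update time $O(f^2\log n/\varepsilon^5)$. Later work has strengthened this theorem along two lines.

- **Primal-dual algorithms.** Bhattacharya, Henzinger and Nanongkai [BHN19] obtained deterministic update time $O(f\log n/\varepsilon^2)$, in what we regard as the simplest previous proof. They maintain a fractional packing on a hierarchy of weights, distinguish active, passive and dead elements, and repair the hierarchy by a discretized primal-dual procedure. Further machinery removes the dependence on $n$ [BHNW21, BSZ25] or makes the bound worst-case [SUZ24].
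- **Hypergraph maximal matching.** Assadi and Solomon [AS21] obtained ratio exactly $f$ in expected update time $O(f^2)$, by extending the leveling and ownership schemes of [BGS11, Sol16] to hypergraphs. See also [BB25].

We show that the original theorem needs little beyond the folklore algorithm.

### 1.1 Our Results

Our main result is a short proof that **a $(1+\varepsilon)f$-approximate set cover can be maintained fully dynamically in $O(f\log n/\varepsilon)$ expected amortized time** (Theorem 1). The guarantees are of the same kind as in [AAGPS19]. Sets are unweighted, the update sequence is fixed independently of the random choices, and the approximation ratio holds with certainty after every update.

Abboud et al. also removed the factor $\log n$ when there are only deletions. We recover this as well: **in the decremental setting, $O(f^2/\varepsilon^2)$ expected amortized time suffices**, after the same $O(fn)$ initialization (Theorem 2). Theorem 1 does not depend on this second result, and neither proof invokes an earlier theorem. We do not revisit the conditional lower bound or the high-probability appendix of [AAGPS19].

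### 1.2 Our Techniques

We keep the certificate of [AAGPS19]: a collection of pivots, no two in a common set, of which at most an $\varepsilon$-fraction have been deleted. Abboud et al. considered drawing each pivot uniformly from all uncovered elements. They set this rule aside because late pivots come from small pools, so the adversary can hit them quickly. Instead they draw from a largest set and define levels by its size. This leads to a search for a critical level, a $b$-matching, token transfers between levels and, for insertions, a step that moves elements upward.

We return to the uniform rule and define the level of a pivot by *the number of elements still uncovered when it is drawn*. A pivot drawn from about $2^i$ elements survives the next $\varepsilon2^i$ updates with probability $1-O(\varepsilon)$. Redoing this pivot *and all later ones* costs only $O(f2^i)$, since nothing else remained to be covered. Thus fragile pivots are proportionally cheap, and each level costs $O(f/\varepsilon)$ per update.

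The ingredients have precedents. Chan, Guerquin and Sozio [CGS18] maintain a $k$-center solution by drawing centers uniformly from the uncovered points and redoing the later draws when a center is deleted. Closest to our data structure is the dynamic $k$-median algorithm of Bhattacharya, Costa, Lattanzi and Parotsidis [BCLP23], based on [MP02]. It keeps geometrically shrinking layers, adds each new point to all of them, and rebuilds a layer together with the smaller ones. The binary-counter schedule goes back to Bentley and Saxe [BS80]. Charging a repair to the updates that a random choice has survived is the method of [BGS11, Sol16]. Our contribution is to combine these ideas for set cover, using a per-level test that makes the ratio hold with certainty, and to show that the test is cheap (Lemmas 4 and 5).

## 2 The Fully Dynamic Set Cover Algorithm

Let $n\ge2$ and $0<\varepsilon\le1/2$. Initially no element is active, and the updates are numbered $1,2,\dots$. Each insertion creates a fresh copy of its element, so a deleted element never becomes active again.

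### 2.1 The Algorithm

The algorithm maintains a collection of pivots, and $\mathcal F$ always consists of the sets that contain a pivot. A pivot *covers* the elements with which it shares a set. A pivot that is deleted remains a pivot until the algorithm discards it.

There are levels $0,1,\dots,L=\lfloor\log_2 n\rfloor$. Level $i$ stores a set $P_i$ of pivots and a list $X_i$ of elements, both initially empty. The level is *stale* if more than $\varepsilon|P_i|$ of its pivots have been deleted.

**Processing update $u$.**

1. If the update is an insertion, append the new element to every list $X_i$. If it is a deletion, mark the element as deleted.
2. Let $\ell$ be the largest level such that $\ell$ is stale or $2^\ell$ divides $u$. (Level $0$ always qualifies.)
3. Discard the pivots of levels $0,\dots,\ell$. Let $Y$ be the set of elements of $X_\ell$ that are active and now uncovered.
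4. For $i=\ell,\ell-1,\dots,0$, *build* level $i$ as follows. Set $X_i:=Y$. Then, while $|Y|\ge2^i$, draw $p$ uniformly from $Y$, add it to $P_i$, and remove from $Y$ the elements that $p$ covers.

**Lemma 1.** *After every update, $\mathcal F$ covers all active elements, no level is stale, and $|X_i|<2^{i+2}$ for every $i$.*

*Proof.* We claim that $X_i$ contains every active element not covered by a pivot of level above $i$. This holds initially, and Step 1 preserves it. By the claim for level $\ell$, the set $Y$ in Step 3 consists of *all* uncovered active elements, and this remains true during Step 4. So the claim holds again for $i\le\ell$, while the higher levels are untouched. At the end $|Y|<1$, so $\mathcal F$ is a cover.

Levels above $\ell$ are not stale by the choice of $\ell$, and the other levels now have only active pivots.

Finally, suppose that Step 4 assigns $X_i$ with $i<\ell$ or $i=L$. Then $X_i$ receives fewer than $2^{i+1}$ elements, because level $i+1$ has just been built or because $n<2^{L+1}$. Such an assignment occurs whenever $2^{i+1}$ divides $u$. An update without such an assignment lengthens $X_i$ by at most one. Hence $|X_i|<2^{i+1}+2^{i+1}$. ∎

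Steps 3 and 4 are therefore a run of the folklore algorithm on $O(2^\ell)$ elements. This gives the following bound, whose routine proof is in Section 4.

**Lemma 2.** *An update that selects level $\ell$ takes $O(\log n+f2^\ell)$ time.*

### 2.2 Analysis of the Competitive Ratio

**Lemma 3.** *After every update, $|\mathcal F|\le \frac{f}{1-\varepsilon}\,\mathrm{OPT}$, where $\mathrm{OPT}$ is the minimum size of a cover of the active elements.*

*Proof.* Let $P$ be the set of all current pivots. Every pivot was uncovered when drawn, so no set contains two members of $P$. Any cover thus needs a separate set for each active pivot. Since no level is stale, $\mathrm{OPT}\ge(1-\varepsilon)|P|$. On the other hand, $|\mathcal F|\le f|P|$. ∎

### 2.3 Analysis of the Amortized Update Time

Consider a build of level $i$, and let $Z$ be the set of elements deleted in the next $\lfloor\varepsilon2^i/15\rfloor$ updates. Call the build *unlucky* if more than an $\varepsilon$-fraction of the pivots it draws lie in $Z$, and *lucky* otherwise. A build that draws no pivot is lucky.

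**Lemma 4.** *Conditioned on everything that precedes it, a build is unlucky with probability at most $1/4$.*

*Proof.* The update sequence is fixed, so $Z$ is determined before the build starts. Each draw is uniform over at least $2^i$ elements. Whatever the earlier draws were, it therefore lands in $Z$ with probability at most $\varepsilon/15$. Hence, for any $d$ prescribed positions in the sequence of draws, the probability that these draws all take place and land in $Z$ is at most $(\varepsilon/15)^d$.

An unlucky build has some number $d\ge1$ of pivots in $Z$, and fewer than $d/\varepsilon$ pivots altogether. By a union bound over $d$ and the positions of these $d$ pivots, and by $\binom Nd\le(eN/d)^d$, this has probability at most

$$
\sum_{d\ge1}\binom{\lfloor d/\varepsilon\rfloor}{d}\Big(\frac{\varepsilon}{15}\Big)^d\;\le\;\sum_{d\ge1}\Big(\frac e{15}\Big)^d\;\le\;\sum_{d\ge1}5^{-d}\;=\;\frac14 .\qquad∎
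$$

**Lemma 5.** *Let $\ell_u$ be the level selected by update $u$, and let $W=\sum_{u=1}^t2^{\ell_u}$. Then $\mathrm E[W]\le32(L+1)t/\varepsilon$.*

*Proof.* Each update $u\le t$ is of at least one of the following three kinds.

(a) *$2^{\ell_u}$ divides $u$.* A given level $\ell$ is selected by at most $t/2^\ell$ such updates. They contribute at most $(L+1)t$ to $W$ over all levels.

(b) *Level $\ell_u$ is stale and its previous build was lucky.* Then more than $\varepsilon2^{\ell_u}/15$ updates, counting $u$, have occurred since that build. For a given level, the intervals between consecutive builds are disjoint. So these updates contribute at most $15t/\varepsilon$ per level, and $15(L+1)t/\varepsilon$ in all.

(c) *Level $\ell_u$ is stale and its previous build was unlucky.* Give each build of level $i$ the weight $2^i$, and charge $2^{\ell_u}$ to that previous build. No build is charged twice, since update $u$ replaces it. The builds made by any update $v$ weigh $2^{\ell_v}+\dots+2+1<2\cdot2^{\ell_v}$, so all builds of the first $t$ updates weigh at most $2W$. Whether a build takes place is decided before its draws. By Lemma 4, the unlucky builds therefore have expected total weight at most $\frac14\mathrm E[2W]$.

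Adding the three contributions gives

$$
\mathrm E[W]\le\frac{16(L+1)t}{\varepsilon}+\frac12\,\mathrm E[W].
$$

Since $W\le tn$, the expectation is finite and we may rearrange. ∎

Lemmas 2 and 5 bound the expected time of $t$ updates by $O(t\log n+f\,\mathrm E[W])=O(tf\log n/\varepsilon)$. Running the algorithm with $\varepsilon/2$ in place of $\varepsilon$ turns the ratio of Lemma 3 into $f/(1-\varepsilon/2)\le(1+\varepsilon)f$. This proves the main theorem.

**Theorem 1.** *For every $0<\varepsilon\le1$, there is a fully dynamic algorithm whose solution is always a $(1+\varepsilon)f$-approximate set cover, and which processes any fixed sequence of $t$ updates in expected time $O(t\cdot f\log n/\varepsilon)$.*

## 3 The Decremental Set Cover Algorithm

Now all $n$ elements start active and are deleted in a fixed order. To avoid the factor $\log n$, we use the largest-set pivot rule of [AAGPS19] and a version of their critical-level rule that works with single pivots instead of levels. The analysis follows the pattern of Lemma 5. Again let $0<\varepsilon\le1/2$.

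### 3.1 The Algorithm

The pivots are kept on a stack and determine $\mathcal F$ as before. An element drawn several times counts as a new pivot each time.

**Covering a set $Y$.** While $Y\ne\emptyset$, choose $S\in\mathcal S$ maximizing $|S\cap Y|$. Draw $p$ uniformly from $S(p):=S\cap Y$, push $p$, and move the elements of $Y$ that $p$ covers into a list $X(p)$. The *weight* of $p$ is $w(p)=|S(p)|$. We have $S(p)\subseteq X(p)$, and the choice of $S$ gives $|X(p)|\le f\,w(p)$.

**Initial phase.** Cover $X$.

**Update phases.** After each deletion, repeat the following phase while more than an $\varepsilon$-fraction of the pivots on the stack are deleted. Pop pivots one at a time, and stop as soon as more than an $\varepsilon$-fraction of those popped in this phase are deleted. Then cover the active elements of the popped lists $X(p)$.

Each phase permanently removes a deleted pivot, so $t$ deletions cause at most $t$ phases. By induction, the lists on the stack are disjoint, and each covered active element lies in the list of the lowest pivot that covers it. Consequently, $Y$ is always exactly the set of uncovered active elements. The cost of a phase is verified in Section 4.

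**Lemma 6.** *The initial phase takes $O(fn)$ time. An update phase that pops total weight $w$ takes $O(f^2w)$ time.*

### 3.2 Analysis of the Competitive Ratio

Once a deletion has been processed, all active elements are covered, no set contains two pivots, and at most an $\varepsilon$-fraction of the pivots are deleted. The proof of Lemma 3 gives the ratio $f/(1-\varepsilon)$.

### 3.3 Analysis of the Amortized Update Time

**Lemma 7.** *In every update phase, deleted pivots carry at least an $\varepsilon$-fraction of the popped weight.*

*Proof.* While a pivot $p$ is on the stack, every uncovered active element was also uncovered and active just before $p$ was drawn. So every pivot pushed above $p$ has weight at most $w(p)$.

List the popped pivots from lowest to highest, so that their weights are non-increasing. The deleted fraction exceeds $\varepsilon$ in the whole list but, by the stopping rule, in no proper suffix. It therefore exceeds $\varepsilon$ in every nonempty prefix. For each integer $j\ge1$, the popped pivots of weight at least $j$ form a prefix, so at least an $\varepsilon$-fraction of them are deleted. Summing these inequalities over $j$ counts each pivot $p$ exactly $w(p)$ times. ∎

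**Lemma 8.** *The total weight $W$ popped during the first $t$ deletions satisfies $\mathrm E[W]\le6t/\varepsilon^2$.*

*Proof.* Consider only these $t$ deletions. For a pivot $p$, let $Z(p)$ consist of the first $\lfloor\varepsilon w(p)/2\rfloor$ elements that they remove from $S(p)$, or of all elements that they remove from $S(p)$ if there are fewer. Call $p$ *unlucky* if $p\in Z(p)$, and *lucky* otherwise.

If a lucky pivot $p$ has been deleted by the time it is popped, then more than $\varepsilon w(p)/2$ elements of $S(p)$ were deleted while $p$ was on the stack. The sets $S(p)$ on the stack are disjoint at all times, so each deletion is counted for at most one pivot. These pivots thus have total weight at most $2t/\varepsilon$.

The sets $S(p)$ and $Z(p)$ are determined before $p$ is drawn, so $p$ is unlucky with conditional probability $|Z(p)|/w(p)$. The expected total weight of unlucky pivots is therefore $\mathrm E\big[\sum_p|Z(p)|\big]$, where the sum is over all pivots drawn. Popped pivots contribute at most $\varepsilon W/2$ to this sum. The pivots left on the stack contribute at most $t$, since their sets $Z(p)$ are disjoint and consist of deleted elements.

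Lemma 7 now gives

$$
\varepsilon\,\mathrm E[W]\le\frac{2t}{\varepsilon}+\frac\varepsilon2\,\mathrm E[W]+t .
$$

Since $W\le tn$, we may rearrange to obtain $\mathrm E[W]\le4t/\varepsilon^2+2t/\varepsilon\le6t/\varepsilon^2$. ∎

Combining Lemmas 6 and 8, and halving $\varepsilon$ as before, we obtain the decremental result.

**Theorem 2.** *For every $0<\varepsilon\le1$, there is a decremental algorithm whose solution is always a $(1+\varepsilon)f$-approximate set cover. After $O(fn)$ initialization, it processes any fixed sequence of $t$ deletions in expected time $O(t\cdot f^2/\varepsilon^2)$.*

## 4 Implementation Details and Running Time

We use the computational model of [AAGPS19]. Each element comes with the list of sets that contain it, working arrays are initially zero, and a uniform random index can be drawn in constant time. Each element points to its current copy. Each set has a bit recording whether it belongs to $\mathcal F$. Since no set contains two pivots, adding or discarding a pivot just flips at most $f$ bits. Testing whether an element is covered also takes $O(f)$ time.

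Before drawing pivots from a set $Y$, both algorithms store $Y$ in an array, with each element recording its position. This supports uniform sampling and removal (by a swap with the last entry) in constant time. In one pass over $Y$ they also form, for each set $S$ meeting $Y$, a list of $S\cap Y$. When $S$ enters $\mathcal F$, its list is scanned and the elements still in $Y$ are removed. A set enters $\mathcal F$ at most once in a run, and the lists are erased when the run ends. The total time is $O(f|Y|)$, where $|Y|$ is the initial size.

### 4.1 Fully Dynamic Algorithm

*Proof of Lemma 2.* Each pivot records its level, and each level counts its pivots and its deleted pivots. Steps 1 and 2 then take $O(\log n)$ time. After Step 1 we have $P_i\subseteq X_i$ and, by Lemma 1, $|X_i|\le2^{i+2}$. So Step 3 takes $O(f2^\ell)$ time and leaves $|Y|\le2^{\ell+2}$. In Step 4, copying the lists costs $O(\sum_{i\le\ell}2^i)$, and the draws form a single run of cost $O(f2^\ell)$. ∎

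### 4.2 Decremental Algorithm

*Proof of Lemma 6.* To find a largest set, keep the sets meeting $Y$ in doubly linked buckets indexed by $|S\cap Y|$. Removing an element from $Y$ moves at most $f$ sets down by one bucket, and the pointer to the highest nonempty bucket only moves down. The chosen set is about to enter $\mathcal F$, so we can afford to scan its list to draw the pivot. Covering $Y$ thus takes $O(f|Y|)$ time, which is $O(fn)$ in the initial phase. An update phase pops at most $w$ pivots, whose lists hold at most $fw$ elements, so it takes $O(f^2w)$ time. The deleted fractions are tracked by counters, at constant cost per deletion, push and pop. ∎

## References

[AAGPS19] A. Abboud, R. Addanki, F. Grandoni, D. Panigrahi, B. Saha. Dynamic set cover: improved algorithms and lower bounds. STOC 2019. arXiv:1804.03197.

[AS21] S. Assadi, S. Solomon. Fully dynamic set cover via hypergraph maximal matching: an optimal approximation through a local approach. ESA 2021. arXiv:2105.06889.

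[BB25] G. E. Blelloch, A. C. Brady. Parallel batch-dynamic maximal matching with constant work per update. 2025. arXiv:2503.09908.

[BCH17] S. Bhattacharya, D. Chakrabarty, M. Henzinger. Deterministic fully dynamic approximate vertex cover and fractional matching in $O(1)$ amortized update time. IPCO 2017.

[BCLP23] S. Bhattacharya, M. Costa, S. Lattanzi, N. Parotsidis. Fully dynamic $k$-clustering in $\tilde O(k)$ update time. NeurIPS 2023. arXiv:2310.17420.

[BGS11] S. Baswana, M. Gupta, S. Sen. Fully dynamic maximal matching in $O(\log n)$ update time. FOCS 2011.

[BHI15] S. Bhattacharya, M. Henzinger, G. F. Italiano. Design of dynamic algorithms via primal-dual method. ICALP 2015.

[BHN19] S. Bhattacharya, M. Henzinger, D. Nanongkai. A new deterministic algorithm for dynamic set cover. FOCS 2019. arXiv:1909.11600.

[BHNW21] S. Bhattacharya, M. Henzinger, D. Nanongkai, X. Wu. Dynamic set cover: improved amortized and worst-case update time. SODA 2021. arXiv:2002.11171.

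[BS80] J. L. Bentley, J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. Journal of Algorithms 1(4), 1980.

[BSZ25] A. Bukov, S. Solomon, T. Zhang. Nearly optimal dynamic set cover: breaking the quadratic-in-$f$ time barrier. SODA 2025. arXiv:2308.00793.

[CGS18] T-H. H. Chan, A. Guerquin, M. Sozio. Fully dynamic $k$-center clustering. WWW 2018.

[GKKP17] A. Gupta, R. Krishnaswamy, A. Kumar, D. Panigrahi. Online and dynamic algorithms for set cover. STOC 2017.

[MP02] R. R. Mettu, C. G. Plaxton. Optimal time bounds for approximate clustering. UAI 2002.

[Sol16] S. Solomon. Fully dynamic maximal matching in constant update time. FOCS 2016.

[SUZ24] S. Solomon, A. Uzrad, T. Zhang. A lossless deamortization for dynamic greedy set cover. FOCS 2024. arXiv:2407.06431.
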